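\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}

\title{Complete subgraphs in a multipartite graph with unequal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1972 Erd\H os asked which degree condition forces a copy of $K_r$ in an $r$-partite graph. For parts of equal size the answer was found in 2006 by Haxell and Szab\'o, and Szab\'o and Tardos. We study the question for parts of arbitrary sizes. Suppose that each vertex misses at most $\Delta$ vertices outside its own part, and call a family of $k$ parts light if it contains at most $(2k-1)\Delta$ vertices. Whenever there are two disjoint light families, there is a $K_r$-free graph with the given part sizes. We prove the converse for all $r$, provided that no $k<r$ parts together contain at most $(2k-2)\Delta$ vertices, and without this proviso when $r\le 4$. In particular, $K_r$ is forced if no family of at most $r/2$ parts is light. The proof is a descent which needs no description of the near-extremal graphs. For equal parts it gives a short proof of the Haxell--Szab\'o theorem.
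\end{abstract}

\maketitle

\section{Introduction}
Tur\'an's theorem~\cite{Tu41} determines the minimum degree that forces a clique of given order in a graph. The corresponding question for multipartite graphs, raised by Erd\H os~\cite{Er72} and by Bollob\'as, Erd\H os, and Szemer\'edi~\cite{BES75}, has proved much harder.

\begin{problem}\label{pro:BES}
For integers $n$ and $2\le t<r$, determine the maximum $f(n,r,t+1)$ of $\delta(G)$ over all $K_{t+1}$-free $r$-partite graphs $G$ with $n$ vertices in each part.
\end{problem}

Erd\H os's original question was the case $t+1=r$. Graver (see~\cite{BES75}) answered it for $r=3$, and Jin~\cite{Jin} for $r=4,5$. Haxell~\cite{Ha95,Ha01} found the limiting behaviour for large $r$, and a construction of Szab\'o and Tardos~\cite{ST} then settled all even $r$. The odd case was the last to be solved. Haxell and Szab\'o~\cite{HS} dealt with $r\ge7$ by determining the structure of a hypothetical counterexample. Together these results give
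\begin{align}\label{eq:rr}
f(n,r,r)=(r-1)n-\left\lceil\frac{mn}{2m-1}\right\rceil,\qquad\text{where } m=\lfloor r/2\rfloor .
\end{align}
Many cases with $r>t+1$ have since been resolved by Lo, Treglown, and Zhao~\cite{LTZ}, Haxell, Mittal, and Zhao~\cite{HMZ}, and Kasugai~\cite{Ka}.

These exact results concern parts of equal size. Bollob\'as, Erd\H os, and Straus~\cite{BEST} allowed unequal parts when the forbidden clique is a triangle, and Lo, Treglown, and Zhao~\cite{LTZ} proposed studying unequal parts for larger cliques. Here we do so for Erd\H os's case. Say that a multipartite graph is \emph{$\Delta$-dense} if each vertex is non-adjacent to at most $\Delta$ vertices outside its own part.

\begin{problem}\label{pro:main}
For which positive integers $\Delta,n_1,\dots,n_r$ does every $\Delta$-dense $r$-partite graph with parts of sizes $n_1,\dots,n_r$ contain a copy of $K_r$?
\end{problem}

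For equal parts this is equivalent to determining $f(n,r,r)$. For unequal parts it differs from bounding $\delta(G)$. It is the form of the question that arises for independent transversals in graphs of maximum degree at most $\Delta$.

Given $\Delta,n_1,\dots,n_r$ and a non-empty set $I\subseteq[r]$, write $n_I:=\sum_{i\in I}n_i$. We call $I$
\[
\text{\emph{light} if } n_I\le(2|I|-1)\Delta,\qquad\text{and}\qquad\text{\emph{tight} if } n_I\le(2|I|-2)\Delta .
\]
Haxell's argument~\cite{Ha95,Ha01} shows that $K_r$ is forced if no set is tight. The existence of a tight set is not the right criterion, however, as the odd case of~\eqref{eq:rr} shows. Our main result indicates that one should look for two disjoint light sets instead. (The union of two such sets is always tight.)

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $\Delta,n_1,\dots,n_r$ be positive integers, and suppose that no proper subset of $[r]$ is tight. Then the following are equivalent.
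\begin{itemize}
\item[(a)] There is a $K_r$-free $\Delta$-dense $r$-partite graph with parts of sizes $n_1,\dots,n_r$.
\item[(b)] There are two disjoint light subsets of $[r]$.
\end{itemize}
\end{theorem}

So Theorem~\ref{thm:main} answers Problem~\ref{pro:main} for every sequence of sizes that is minimal, under deleting parts, among those failing Haxell's condition. The implication from (b) to (a) needs no hypothesis (see Section~\ref{sec:construct}). The next result gives further cases of the converse, including all graphs with at most four parts.

\begin{theorem}\label{thm:cases}
Let $r\ge2$, $\Delta$ and $n_1\le\dots\le n_r$ be positive integers. Statements {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main} are equivalent if
\begin{itemize}
\item[(i)] $2n_r-n_1\le2\Delta$, or
\item[(ii)] $n_1\le\Delta$, or
\item[(iii)] $r\le4$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} also gives a Hall-type condition that applies to all sizes.

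\begin{corollary}\label{cor:hall}
Let $r\ge2$ and let $G$ be a $\Delta$-dense $r$-partite graph. Suppose that, for each $1\le k\le r/2$, any $k$ parts of $G$ together contain more than $(2k-1)\Delta$ vertices. Then $G$ contains a copy of $K_r$.
\end{corollary}

For equal parts, Corollary~\ref{cor:hall} is exactly the upper bound in~\eqref{eq:rr}. When $r$ is odd and the parts are nearly equal, it shows that the threshold depends only on the smaller half of the parts.

\begin{corollary}\label{cor:odd}
Let $r=2m+1\ge3$ and $n_1\le\dots\le n_r\le(1+2/r^2)n_1$. The least $\Delta$ for which there is a $K_r$-free $\Delta$-dense $r$-partite graph with parts of sizes $n_1,\dots,n_r$ is
\[
\left\lceil\frac{n_1+\dots+n_m}{2m-1}\right\rceil .
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} builds on two earlier ideas. One is Haxell's construction of a small dominating set~\cite{Ha95,Ha01}, with the observation of Haxell and Szab\'o~\cite{HS} that in nearly extremal cases this set is an induced matching. The other is Graver's argument for $r=3$, which starts from a vertex whose degree into one part is extremal. We replace this one part by a family of parts together with such a matching, and minimize the number of vertices left undominated. The new step is that passing twice to a disjoint family makes this number smaller.

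Our results do not amount to a full solution of Problem~\ref{pro:main}. We expect (a) and (b) to be equivalent for all sizes, but have not been able to prove this for $r\ge5$. We obtain no new values of $f(n,r,t+1)$ with $r>t+1$.

\subsection{Notation}
The neighbourhood of a vertex $v$ is $N(v)$. For a set $A$ of vertices, $N(A):=\bigcup_{v\in A}N(v)$ and $d(v,A):=|N(v)\cap A|$. Note that $N(A)$ may meet $A$.

Suppose that a graph has parts $V_1,\dots,V_r$, and let $I\subseteq[r]$. We put $V_I:=\bigcup_{i\in I}V_i$. An \emph{independent transversal of $I$} is an independent subset of $V_I$ with exactly one vertex in $V_i$ for each $i\in I$. In particular, the empty set is an independent transversal of $\emptyset$. An \emph{independent transversal} of the graph is one of $[r]$.

\subsection{Organization of paper}
Section~\ref{sec:comp} passes to the complement and proves the domination lemma that we need. Section~\ref{sec:construct} contains the construction. The descent is carried out in Section~\ref{sec:descent}, and graphs with four parts are treated in Section~\ref{sec:four}. The results above are deduced in Section~\ref{sec:main}, and Section~\ref{sec:conclude} discusses what remains open.

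\section{The complementary problem and a domination lemma}\label{sec:comp}
Exchanging edges and non-edges between distinct parts turns a $\Delta$-dense $r$-partite graph into an $r$-partite graph of maximum degree at most $\Delta$. Copies of $K_r$ become independent transversals. We work in this setting from now on.

For $I\subseteq[r]$ let
\[
\eps(I):=2|I|\Delta-n_I=\sum_{i\in I}(2\Delta-n_i).
\]
Thus $I$ is light if and only if $\eps(I)\ge\Delta$, and tight if and only if $\eps(I)\ge2\Delta$.

The following lemma is essentially contained in~\cite{Ha01,HS}. We include a proof since we need the case of equality in this form.

\begin{lemma}\label{lem:dom}
Let $H$ be a multipartite graph with parts $U_i$, $i\in K$, some of which may be empty. If $H$ has no independent transversal, then there are a non-empty set $I\subseteq K$ and a set $D\subseteq U_I$ such that
\[
U_I\subseteq N(D)\qquad\text{and}\qquad|D|\le2|I|-2 .
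\]
Moreover, they can be chosen so that, if $|D|=2|I|-2$, then $D$ contains an independent transversal of $I\setminus\{i\}$ for every $i\in I$.
\end{lemma}

\begin{proof}
We may assume that every proper subset of $K$ has an independent transversal. Fix $a\in K$. Given an independent transversal $T$ of $K\setminus\{a\}$ and vertices $x_1,\dots,x_k$, where $k\ge0$, define
\[
Y_j:=N(x_j)\cap T\qquad\text{and}\qquad D_j:=\{x_1,\dots,x_j\}\cup Y_1\cup\dots\cup Y_j .
\]
Let $I_j$ consist of $a$ and the indices of the parts that meet $Y_1\cup\dots\cup Y_j$. So $D_0=\emptyset$ and $I_0=\{a\}$. Call $(T,x_1,\dots,x_k)$ a \emph{configuration} if
\[
x_j\in U_{I_{j-1}}\setminus N(D_{j-1})\quad\text{and}\quad Y_j\ne\emptyset\qquad\text{for all } j\in[k].
\]
The sets $Y_j$ are then pairwise disjoint, so $k<|K|$. Choose a configuration for which the sequence $(|Y_1|,\dots,|Y_k|,\infty)$ is lexicographically least.

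\begin{claim}
$U_{I_k}\subseteq N(D_k)$.
\end{claim}

\begin{proofclaim}
Suppose not. A vertex of $U_{I_k}\setminus N(D_k)$ has no neighbour in $T$, since otherwise appending it would give a configuration with a smaller sequence. So there is a least $\ell\le k$ for which we can find a configuration $(T',x_1,\dots,x_\ell)$ with the same sets $Y_1,\dots,Y_\ell$, and a vertex $x\in U_{I_\ell}$ with no neighbour in $D_\ell\cup T'$.

As $H$ has no independent transversal, $x\notin U_a$. Hence $x$ is in the same part as some $y\in Y_j$ with $j\le\ell$. Now $T'':=(T'\setminus\{y\})\cup\{x\}$ is an independent transversal of $K\setminus\{a\}$. Since $x\notin N(D_\ell)$, we have $N(x_i)\cap T''=Y_i$ for $i<j$, and $N(x_j)\cap T''=Y_j\setminus\{y\}$. If $Y_j\ne\{y\}$, then $(T'',x_1,\dots,x_j)$ is a configuration with a smaller sequence. If $Y_j=\{y\}$, then the configuration $(T'',x_1,\dots,x_{j-1})$ and the vertex $x_j$ contradict the choice of $\ell$.
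\end{proofclaim}

Let $I:=I_k$ and $D:=D_k$. Then $k\le\sum_j|Y_j|=|I|-1$, so $|D|\le2|I|-2$.

Suppose that equality holds. Then each $Y_j$ is a single vertex $y_j$. The only edges inside $D$ are the edges $x_jy_j$, because $T$ is independent, $N(x_j)\cap T=\{y_j\}$, and $x_j\notin N(D_{j-1})$. The edge $x_jy_j$ joins a part indexed by $I_{j-1}$ to a new part, so these edges define a spanning tree on $I$. Given $i\in I$, take from each edge the end whose part is further from $i$ in this tree. The chosen vertices form an independent transversal of $I\setminus\{i\}$.
\end{proof}

\section{The construction}\label{sec:construct}
The graphs in this section are disjoint unions of complete bipartite graphs and isolated vertices, as in the constructions for equal parts of Jin~\cite{Jin}, Yuster~\cite{Yu}, and Szab\'o and Tardos~\cite{ST}. The inductive step is an instance of the method of Haxell and Wdowinski~\cite{HW}.

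\begin{proposition}\label{prop:construct}
Let $\Delta,n_1,\dots,n_r$ be positive integers such that $[r]$ has two disjoint light subsets. Then there is an $r$-partite graph with parts of sizes $n_1,\dots,n_r$, maximum degree at most $\Delta$, and no independent transversal.
\end{proposition}

\begin{proof}
We first prove the following statement by induction on $k$. Given $k$ parts with at most $(2k-1)\Delta$ vertices in total, there is a $k$-partite graph on these parts, of maximum degree at most $\Delta$, in which some set $R$ of at most $\Delta$ isolated vertices meets every independent transversal.

If some part has at most $\Delta$ vertices, let $R$ be this part and take no edges. This covers $k=1$. Otherwise choose sets $A\subset V_1$ and $B\subset V_2$ of size $\Delta$. Replace $V_1$ and $V_2$ by the single part $V':=(V_1\setminus A)\cup(V_2\setminus B)$. The resulting $k-1$ parts have at most $(2k-3)\Delta$ vertices, so the induction hypothesis gives a graph on them and a set $R$. Restore $A$ and $B$, and add all edges between them. An independent transversal of the original parts cannot meet both $A$ and $B$, so it meets $V'$. It therefore contains an independent transversal of the $k-1$ new parts, and so it meets $R$.

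Now apply this statement to each of the two disjoint light sets, obtaining $R$ and $R'$. Add all edges between $R$ and $R'$, and leave the vertices of all other parts isolated. The resulting graph has the required properties.
\end{proof}

\section{Finding two disjoint light sets}\label{sec:descent}
Throughout this section, $G$ is an $r$-partite graph with non-empty parts $V_1,\dots,V_r$ of sizes $n_1,\dots,n_r$. We assume that $G$ has maximum degree at most $\Delta$ and no independent transversal.

\begin{proposition}\label{prop:descent}
If no proper subset of $[r]$ is tight, then $[r]$ has two disjoint light subsets.
\end{proposition}

A \emph{branch} is a triple $(I,v,D)$ such that
\begin{itemize}
\item $I$ is a non-empty proper subset of $[r]$, and $v$ is a vertex outside $V_I$;
\item $D\subseteq V_I\setminus N(v)$ and $|D|=2|I|-2$;
\item $D$ contains an independent transversal of $I\setminus\{i\}$ for every $i\in I$.
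\end{itemize}
The \emph{residue} $X$ and the \emph{overflow} $S$ of the branch are
\[
X:=V_I\setminus N(D\cup\{v\})\qquad\text{and}\qquad S:=N(D\cup\{v\})\setminus V_I .
\]
The set $N(D\cup\{v\})$ has at most $(2|I|-1)\Delta$ vertices, and $n_I-|X|$ of them lie in $V_I$. Hence
\begin{align}\label{eq:count}
0\le|S|\le|X|+\eps(I)-\Delta .
\end{align}
The next two lemmas let us pass from a branch to another whose residue lies in the overflow of the first.

\begin{lemma}\label{lem:block}
Let $(I,v,D)$ be a branch with overflow $S$, where $v\in V_c$, and let $w\in V_I\setminus N(D)$.
\begin{itemize}
\item[(i)] Every independent transversal of $[r]\setminus I$ meets $N(w)\cup S$.
\item[(ii)] If $w\notin N(v)$, then every independent transversal of $[r]\setminus(I\cup\{c\})$ meets $N(w)\cup S$.
\end{itemize}
\end{lemma}

\begin{proof}
Say $w\in V_i$, and let $T\subseteq D$ be an independent transversal of $I\setminus\{i\}$. Then $T\cup\{w\}$ is an independent transversal of $I$. If $w\notin N(v)$, then $T\cup\{v,w\}$ is one of $I\cup\{c\}$. In both cases, all neighbours of this set outside $V_I$ lie in $N(w)\cup S$. A counterexample to (i) or (ii) would thus extend it to an independent transversal of $G$.
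\end{proof}

\begin{lemma}\label{lem:branch}
Let $K\subseteq[r]$, let $w$ be a vertex outside $V_K$, and let $S\subseteq V(G)$. Suppose that every independent transversal of $K$ meets $N(w)\cup S$, and that
\[
|S|+\eps(J)<2\Delta\qquad\text{for all non-empty } J\subseteq K .
\]
Then there is a branch $(J,w,D)$ with $J\subseteq K$ whose residue is contained in $S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dom} to the subgraph induced by the sets $V_i\setminus(N(w)\cup S)$ for $i\in K$. We obtain a non-empty $J\subseteq K$ and $D\subseteq V_J\setminus N(w)$ with $V_J\subseteq N(D\cup\{w\})\cup S$. If $|D|\le2|J|-3$, then $n_J\le(2|J|-2)\Delta+|S|$. This says that $|S|+\eps(J)\ge2\Delta$, contrary to our assumption. So $|D|=2|J|-2$, and $(J,w,D)$ is a branch by the last sentence of Lemma~\ref{lem:dom}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Suppose that no proper subset of $[r]$ is tight and that no two light sets are disjoint. Call a branch $(I,v,D)$ \emph{light} if $I$ is light, and \emph{heavy} otherwise.

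\begin{claim}\label{clm:return}
Let $(I,v,D)$ be a light branch with residue $X$, and let $\mu:=|X|+\eps(I)-\Delta$. If $\mu<\Delta$, then some heavy branch has a residue of size at most $\mu$.
\end{claim}

\begin{proofclaim}
Since $I$ is not tight, $n_I>|D|\Delta$, so there is a vertex $w\in V_I\setminus N(D)$. By~\eqref{eq:count}, the overflow $S$ satisfies $|S|\le\mu<\Delta$. No subset $J$ of $K:=[r]\setminus I$ is light, so $|S|+\eps(J)<2\Delta$ for all such $J$. Lemmas~\ref{lem:block}(i) and~\ref{lem:branch} now give a heavy branch whose residue is contained in $S$.
\end{proofclaim}

Take any $v_0\in V_1$. Every independent transversal of $[r]\setminus\{1\}$ meets $N(v_0)$. So Lemma~\ref{lem:branch}, with $S=\emptyset$, gives a branch $(I_0,v_0,D_0)$ with empty residue. It is light by~\eqref{eq:count}, and $\eps(I_0)-\Delta<\Delta$. By Claim~\ref{clm:return}, some heavy branch has a residue of size less than $\Delta$.

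Among all heavy branches, choose $(I,v,D)$ so that its residue $X$ is as small as possible. Let $S$ be its overflow, and say $v\in V_c$. We have $|X|<\Delta$. Since $\eps(I)<\Delta$, \eqref{eq:count} gives
\begin{align}\label{eq:drop}
|S|<|X| .
\end{align}
In particular there is a vertex $w\in X$.

Let $K:=[r]\setminus(I\cup\{c\})$. For each $J\subseteq K$, the set $I\cup J$ omits $c$ and so is not tight. Together with~\eqref{eq:count}, this gives
\begin{align}\label{eq:two}
|S|+\eps(J)\le|X|+\eps(I\cup J)-\Delta<|X|+\Delta<2\Delta .
\end{align}
By Lemmas~\ref{lem:block}(ii) and~\ref{lem:branch}, there is a branch $(J,w,D')$ with $J\subseteq K$ and with residue $X'\subseteq S$. By~\eqref{eq:drop} and the choice of $(I,v,D)$, this branch is light. By~\eqref{eq:two},
\[
|X'|+\eps(J)-\Delta<|X|<\Delta .
\]
Claim~\ref{clm:return} now yields a heavy branch whose residue is smaller than $X$, a contradiction.
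\end{proof}

\section{Graphs with four parts}\label{sec:four}
When $r=4$, the main case left by Proposition~\ref{prop:descent} is that three of the parts form a tight set. We deal with it by a descent in which the vertex $v$ is always kept inside these three parts.

\begin{proposition}\label{prop:four}
Let $G$ be a $4$-partite graph of maximum degree at most $\Delta$ whose parts $V_1,\dots,V_4$ have sizes $n_1,\dots,n_4>\Delta$. If $n_i+n_4>3\Delta$ for all $i\in[3]$, then $G$ has an independent transversal.
\end{proposition}

\begin{proof}
Suppose not. Let $e:=2\Delta-n_4$, so that $n_i>\Delta+e$ for all $i\in[3]$. A \emph{barrier} is a triple $(v,j,X)$ with $j\in[3]$, $v\in V_{[3]\setminus\{j\}}$ and $X\subseteq V(G)$ such that every independent transversal of $\{j,4\}$ meets $N(v)\cup X$. For example, $(v,j,V_j\setminus N(v))$ is always a barrier. Choose a barrier $(v,j,X)$ with $x:=|X|$ minimum. Then
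\begin{align}\label{eq:min}
|V_k\setminus N(z)|\ge x\qquad\text{for all distinct } i,k\in[3]\text{ and all } z\in V_i .
\end{align}
By symmetry we may assume that $v\in V_1$ and $j=3$. Let
\[
U:=V_3\setminus(N(v)\cup X)\qquad\text{and}\qquad W:=V_4\setminus(N(v)\cup X).
\]
All edges between $U$ and $W$ are present. By minimality, $X\subseteq(V_3\cup V_4)\setminus N(v)$, each vertex of $X\cap V_3$ has a non-neighbour in $W$, and each vertex of $X\cap V_4$ has a non-neighbour in $U$.

Suppose that $U=\emptyset$. Then $S:=N(v)\setminus V_3$ has size at most $\Delta-n_3+x<x$. There is a vertex $w\in V_3\setminus N(v)$, and $(w,2,S)$ is a barrier because $G$ has no independent transversal. This contradicts the choice of $x$.

So $U\ne\emptyset$. Hence $\alpha:=\Delta-|W|$ is non-negative, and each vertex of $U$ has at most $\alpha$ neighbours outside $V_4$. Write $x_i:=|X\cap V_i|$. Since $|W|=n_4-d(v,V_4)-x_4$ and $v$ has degree at most $\Delta$,
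\begin{align}\label{eq:alpha}
\alpha+d(v,V_2)+d(v,V_3)\le e+x_4 .
\end{align}

\begin{claim}\label{clm:X}
$X$ is a non-empty subset of $V_4$.
\end{claim}

\begin{proofclaim}
If $X=\emptyset$, then $W\ne\emptyset$ as $n_4>\Delta$. So $|U|,|W|\le\Delta$ and $n_3+n_4\le3\Delta$, a contradiction.

Suppose that $w\in X\cap V_3$, and let $b\in W$ be a non-neighbour of $w$. The set $\{v,w,b\}$ is independent, so every vertex of $V_2$ has a neighbour in it. Also
\[
d(b,V_2)\le\Delta-|U|=\Delta-n_3+d(v,V_3)+x_3 .
\]
Using~\eqref{eq:alpha}, we get
\[
|V_2\setminus N(w)|\le d(v,V_2)+d(b,V_2)\le x+e+\Delta-n_3<x ,
\]
contradicting~\eqref{eq:min}.
\end{proofclaim}

Fix $w\in X$, and let
\[
U':=U\setminus N(w)=V_3\setminus(N(v)\cup N(w))\qquad\text{and}\qquad Z:=V_2\setminus N(w).
\]
Both sets are non-empty. For each $u\in U'$ the set $\{v,u,w\}$ is independent, so
\begin{align}\label{eq:Z}
Z\subseteq N(v)\cup N(u)\qquad\text{for all } u\in U' .
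\end{align}
In particular $|Z|\le d(v,V_2)+\alpha$. Furthermore,
\begin{align}\label{eq:w}
d(w,V_1\cup V_3)\le\Delta-n_2+|Z|<|Z|-e .
\end{align}

If some $z\in Z$ is adjacent to all of $U'$, then~\eqref{eq:w} and~\eqref{eq:alpha} give
\[
|V_3\setminus N(z)|\le d(v,V_3)+d(w,V_3)<d(v,V_3)+d(v,V_2)+\alpha-e\le x ,
\]
contradicting~\eqref{eq:min}. Thus every vertex of $Z$ has a non-neighbour in $U'$, and so $Z\subseteq N(v)$ by~\eqref{eq:Z}. Take non-adjacent vertices $z\in Z$ and $u\in U'$. Every vertex of $V_1$ has a neighbour in the independent set $\{z,u,w\}$. By~\eqref{eq:w} and~\eqref{eq:alpha},
\[
|V_1\setminus N(z)|\le\alpha+d(w,V_1)<\alpha+d(v,V_2)-e\le x ,
\]
which again contradicts~\eqref{eq:min}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After passing to the complement, Proposition~\ref{prop:descent} shows that (a) implies (b), and Proposition~\ref{prop:construct} gives the converse.
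\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
By Proposition~\ref{prop:construct}, it is enough to show that (a) implies (b). Let $G$ have parts $V_1,\dots,V_r$ of the given sizes, maximum degree at most $\Delta$, and no independent transversal. By Theorem~\ref{thm:main} we may assume that there are a tight set $P$ and an index $c\notin P$.

(i) Write $\eps_i:=2\Delta-n_i$. The hypothesis says that $\max_i\eps_i\le2\min_i\eps_i$. So $0\le\eps_i\le2\eps_c$ for all $i$. Let $I$ be a minimal subset of $P$, possibly empty, with $\eps(I)\ge\Delta-\eps_c$. If $\eps(I)\le\Delta$, then $I\cup\{c\}$ and $P\setminus I$ are light. Otherwise $I$ is light, and minimality gives $\eps(I)<\Delta-\eps_c+2\eps_c$. In this case $(P\setminus I)\cup\{c\}$ is light as well.

(ii) The set $\{1\}$ is light. Take $v\in V_1$ and apply Lemma~\ref{lem:dom} to the parts $V_i\setminus N(v)$ with $i\ne1$. We get a non-empty set $I\not\ni1$ with $V_I\subseteq N(D\cup\{v\})$ and $|D|\le2|I|-2$. So $I$ is light.

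(iii) By (ii) we may assume that $n_i>\Delta$ for all $i$. Then $|P|\ge3$, so $r=4$, $|P|=3$ and $n_P\le4\Delta$. For each $i\in P$ we have $n_{P\setminus\{i\}}<3\Delta$, so $P\setminus\{i\}$ is light. By Proposition~\ref{prop:four}, with $V_c$ as the fourth part, $\{i,c\}$ is light for some $i\in P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hall}]
We may assume that $\Delta\ge1$. By hypothesis, $\eps(I)<\Delta$ whenever $|I|\le r/2$. Every proper subset of $[r]$ is a disjoint union of two such sets, so it is not tight. Of any two disjoint subsets of $[r]$, one has size at most $r/2$ and so is not light. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Let $A:=(n_1+\dots+n_m)/(2m-1)$. Since $r^2\ge2(m+1)(2m-1)$,
\begin{align}\label{eq:ratio}
\frac{n_r}{n_1}\le1+\frac1{(m+1)(2m-1)}=\frac{m(2m+1)}{(m+1)(2m-1)} .
\end{align}
Hence $(m+1)n_r\le(2m+1)A$. So if $\Delta\ge A$, then $[m]$ and $[r]\setminus[m]$ are both light, and Proposition~\ref{prop:construct} applies.

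Now let $\Delta<A$. No set of size $m$ is light. If $1\le|I|<m$, then~\eqref{eq:ratio} gives $n_r/n_1\le1+1/(m(2m-3))$, and so
\[
\frac{n_I}{2|I|-1}\ge\frac{(m-1)n_1}{2m-3}\ge\frac{mn_r}{2m-1}\ge A>\Delta .
\]
Thus $K_r$ is forced by Corollary~\ref{cor:hall}.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
We believe that the hypothesis on tight sets in Theorem~\ref{thm:main} can be dropped.

\begin{conjecture}\label{conj}
If an $r$-partite graph with non-empty parts and maximum degree at most $\Delta$ has no independent transversal, then $[r]$ has two disjoint light subsets.
\end{conjecture}

The open cases have a simple description. Suppose that all parts have size at most $2\Delta$, that no two light sets are disjoint, and that $[r]\setminus\{c\}$ is tight. If $I\not\ni c$ is not light, then $[r]\setminus(I\cup\{c\})$ is light, and so $I\cup\{c\}$ is not. Thus the part $V_c$ has no influence on which sets are light, and what remains is to show that such parts cannot help to destroy every independent transversal. A concrete open case is $r=5$ with sizes $\Delta+1,\Delta+1,\Delta+1,2\Delta,2\Delta$. The descent of Section~\ref{sec:descent} fails there because the vertex $v$ may lie in one of the two large parts, in which case~\eqref{eq:two} is not available.

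One should not expect a much simpler criterion than (b). Let $a_1,\dots,a_r$ be positive integers with sum $2\Delta$, where $r\ge2$, and put $n_i:=2\Delta-a_i$. No proper subset of $[r]$ is tight. By Theorem~\ref{thm:main}, statement (a) holds if and only if the $a_i$ can be divided into two groups with equal sums. So deciding (a) from sizes written in binary is NP-hard, by reduction from {\sc Partition}~\cite{Karp}. From this point of view, the dependence of~\eqref{eq:rr} on the parity of $r$ reflects the fact that an odd number of equal integers cannot be divided evenly.

Finally, it would be interesting to extend the descent to Problem~\ref{pro:BES} with $r>t+1$. The dominating set then has several roots, and one vertex can cover the undominated vertices of several trees at once. We do not know what should replace~\eqref{eq:count} in that setting.

\begin{thebibliography}{99}

\bibitem{BEST}
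B.~Bollob\'as, P.~Erd\H os, and E.~Straus.
\newblock Complete subgraphs of chromatic graphs and hypergraphs.
\newblock {\em Utilitas Math.}, 6:343--347, 1974.

\bibitem{BES75}
B.~Bollob\'as, P.~Erd\H os, and E.~Szemer\'edi.
\newblock On complete subgraphs of $r$-chromatic graphs.
\newblock {\em Discrete Math.}, 13(2):97--107, 1975.

\bibitem{Er72}
P.~Erd\H os.
\newblock Unsolved problems.
\newblock In {\em Proceedings of the Conference on Combinatorial Mathematics (Oxford, 1972)}, pages 351--363. Institute of Mathematics and its Applications, 1972.

\bibitem{Ha95}
P.~E. Haxell.
\newblock A condition for matchability in hypergraphs.
\newblock {\em Graphs Combin.}, 11(3):245--248, 1995.

\bibitem{Ha01}
P.~E. Haxell.
\newblock A note on vertex list colouring.
\newblock {\em Combin. Probab. Comput.}, 10(4):345--347, 2001.

\bibitem{HMZ}
P.~Haxell, A.~Mittal, and Y.~Zhao.
\newblock Partial independent transversals in multipartite graphs.
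\newblock Preprint, 2025.

\bibitem{HS}
P.~Haxell and T.~Szab\'o.
\newblock Odd independent transversals are odd.
\newblock {\em Combin. Probab. Comput.}, 15(1-2):193--211, 2006.

\bibitem{HW}
P.~Haxell and R.~Wdowinski.
\newblock Constructing graphs with no independent transversals.
\newblock {\em Electron. J. Combin.}, 31(2):P2.39, 2024.

\bibitem{Jin}
G.~P. Jin.
\newblock Complete subgraphs of $r$-partite graphs.
\newblock {\em Combin. Probab. Comput.}, 1(3):241--250, 1992.

\bibitem{Karp}
R.~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In {\em Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Ka}
Y.~Kasugai.
\newblock The remaining $K_4$-free case in the multipartite clique problem.
\newblock arXiv:2609.19177, 2026.

\bibitem{LTZ}
A.~Lo, A.~Treglown, and Y.~Zhao.
\newblock Complete subgraphs in a multipartite graph.
\newblock {\em Combin. Probab. Comput.}, 31(6):1092--1101, 2022.

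\bibitem{ST}
T.~Szab\'o and G.~Tardos.
\newblock Extremal problems for transversals in graphs with bounded degree.
\newblock {\em Combinatorica}, 26(3):333--351, 2006.

\bibitem{Tu41}
P.~Tur\'an.
\newblock On an extremal problem in graph theory.
\newblock {\em Mat. Fiz. Lapok}, 48:436--452, 1941.

\bibitem{Yu}
R.~Yuster.
\newblock Independent transversals in $r$-partite graphs.
\newblock {\em Discrete Math.}, 176:255--261, 1997.

\end{thebibliography}
\end{document}
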